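\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\p}{\mathbb{P}}
\newcommand{\sheaf}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ext}{Ext}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Hilbert schemes of neighborhoods of $\p^1$]{Exact lengths for the Hilbert schemes of infinitesimal neighborhoods of $\p^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an infinitesimal extension of $C=\p^1$. We compute the Hilbert--Samuel function of the local ring of $\hilb(X)$ at $[C]$ for every square zero extension by a vector bundle, trivial or not, in every characteristic. This gives the optimal upper bound for the length of an arbitrary extension in terms of its successive kernels. In characteristic zero we also treat neighborhoods of every order. If the normal bundle is balanced and has no first cohomology, we obtain the exact length, which is independent of the ambient smooth variety. For curves in smooth threefolds we obtain the optimal upper bound for every normal bundle.
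\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

An isolated smooth rational curve $C$ on a projective variety has a multiplicity, namely the length of the local ring of the Hilbert scheme at $[C]$. This ring is approximated by the corresponding rings for the infinitesimal neighborhoods of $C$. One is therefore led to ask for the length $\ell(X)$ of $\sheaf_{\hilb(X),[C]}$ when $X$ is any scheme with $X_{\mathrm{red}}=C=\p^1$.

This question was studied by Tziolas~\cite{Tz}. He showed that extensions satisfying certain splitting conditions degenerate to trivial ones, and that the length can only go up in the limit. His main result \cite[Theorem 2.3]{Tz} concerns the trivial extension by a vector bundle $N^*$. It gives the length when $N$ has rank one. In higher rank it treats the local ring modulo the third and fourth powers of the maximal ideal, in characteristic different from 2. (We use the numbering of the arXiv version.)

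Related rings occur in two other subjects. Their analogues with no bound on degrees are the principal subspaces of Feigin and Stoyanovsky~\cite{FS}. Primc~\cite{Pr} found monomial bases for these, and Feigin, Jimbo, Miwa, Mukhin and Takeyama~\cite{FJMMT} found a positive character formula in the case corresponding to rank two. Also, for a neighborhood of the zero section of $N$, the ring is dual to graded pieces of the symbolic powers of the ideal of a rational normal scroll. These powers were determined by Conca~\cite{Co} for curves and by Nam~\cite{Nam} for balanced scrolls. These works concern linear objects, and do not address nontrivial extensions.

In section 1 we compare the Hilbert scheme of any neighborhood with that of its linear model. Proposition~\ref{compare} shows that the difference is controlled by the first cohomology of certain sheaves on the symmetric products of $C$.

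In section 2, theorem~\ref{first} settles the first order case completely. For \emph{every} square zero extension $X$ by $N^*$, in characteristic different from 2,
\[
\ell(X)=\sum_{n\geq 0}\binom{h^0(N(1-n))}{n},
\]
and there is a similar formula in characteristic 2. Corollary~\ref{bounds} deduces upper and lower bounds for all extensions, with no splitting conditions. The upper bound is optimal.

In section 3, theorem~\ref{balanced} computes $\ell(X)$ for neighborhoods of any order when $N$ is balanced and $H^1(N)=0$. For the linear model the count is essentially contained in \cite{Co,Nam}. The new point is that it holds for every neighborhood.

In section 4, theorem~\ref{ranktwo} computes the linear model in every order for every bundle of rank two. This is the optimal upper bound for a rational curve in a smooth threefold. The formula is a finite form of that of \cite{FJMMT}, with two independent bounds on degrees.

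We do not obtain a formula for unbalanced bundles of rank at least three in order at least two. In all the cases above, in characteristic zero, the dual of the ring of the linear model is spanned by products of first order classes. The example in section 5 shows that this fails in rank three.

\section{Structure of the local rings}

We work over an algebraically closed field $K$, and $t$ is an affine coordinate on $C=\p^1$. An \emph{extension} is a scheme $X$ of finite type with $X_{\mathrm{red}}=C$. It is projective, since line bundles lift from $C$. Let $\I$ be the ideal of $C$. No other subscheme of $X$ has the Hilbert polynomial of $C$, so the local ring $(D,\m)$ of $\hilb(X)$ at $[C]$ is Artinian. Put
\[
h_n(X)=\dim \m^n/\m^{n+1},\qquad \ell(X)=\sum_n h_n(X).
\]
We use the conventions $\binom a0=1$ for all $a$, and $\binom ab=0$ if $b>0$ and $a<b$. The Vandermonde determinant of a set $A$ of variables is denoted by $\Delta(A)$.

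Let $N=\bigoplus_{s=1}^r\sheaf(d_s)$ and $k\geq1$. We call $X$ a \emph{neighborhood of order $k$ with normal bundle $N$} if there is an isomorphism of graded $\sheaf_C$-algebras
\[
\bigoplus_{j\geq0}\I^j/\I^{j+1}\cong\bigoplus_{j=0}^k\Sym^jN^*.
\]
The $k$-th infinitesimal neighborhood of $C$ in a smooth variety is an example. For $k=1$ these are the square zero extensions of $C$ by $N^*$. The \emph{linear model} $X_k(N)$ is the spectrum of the right hand side.

Let $\pi\colon C^n\to C^{(n)}=\p^n$ be the quotient by $S_n$. Let $\J_n$ be the ideal of the reduced locus in $C^n$ where some $k+1$ coordinates coincide. Put
\[
\G_n=\bigl(\pi_*(\J_n\otimes N^{\boxtimes n})\bigr)^{S_n},\qquad W_n=H^0(C^{(n)},\G_n).
\]
Thus $W_n$ is a direct sum over $n_1+\dots+n_r=n$. A summand consists of the polynomials in $r$ groups of variables, with $n_s$ variables in group $s$, which
\begin{enumerate}
\item are symmetric in each group,
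\item have degree at most $d_s$ in each variable of group $s$, and
\item vanish whenever $k+1$ of the $n$ variables are equal.
\end{enumerate}
This is the functional model of \cite{FS}, with bounded degrees.

\begin{proposition}\label{compare}
Let $X$ be a neighborhood of order $k$ with normal bundle $N$. Then $h_n(X)\leq\dim W_n$. Equality holds if $X=X_k(N)$, and also if $H^1(C^{(j)},\G_j)=0$ for all $j<n$.
\end{proposition}

The proof uses open sets so large that any $n$ points lie in one of them, a device familiar from factorization structures~\cite{BD}.

\begin{proof}
Let $U\subset C$ be open and nonempty. For a local Artin $K$-algebra $(A,\m_A)$, let $F_U(A)$ be the set of closed subschemes of $X|_U\times\Spec A$ which are flat over $A$ and have closed fiber $U$.

Suppose that $X|_U\cong X_k(N)|_U$. This holds whenever $U$ is affine: smoothness gives a retraction onto $U$, and a basis of $\I/\I^2$ lifts to $\I$. A member of $F_U(A)$ projects isomorphically onto $U\times\Spec A$, so it is the graph of a section. Hence, with $P=N(U)$,
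\[
F_U(A)=\{z\in P\otimes\m_A : z^{\otimes(k+1)}=0\text{ as a section of }N^{\otimes(k+1)}\otimes A\}.
\]
The space $\bigoplus_j(P^{\otimes j})^{S_j}$ is the cofree pointed irreducible cocommutative coalgebra on $P$ \cite[Chapter XII]{Sw}. That is, elements $z\in P\otimes\m_A$ correspond bijectively to coalgebra maps from $A^*$ to it, by
\[
\lambda\longmapsto\bigl(\lambda(z(x_1)\otimes\dots\otimes z(x_j))\bigr)_{j\geq0}.
\]
The condition $z^{\otimes(k+1)}=0$ says exactly that the image lies in the subcoalgebra
\[
B_U=\bigoplus_j\G_j(U^{(j)}).
\]
So $F_U(A)=\mathrm{Hom}_{\mathrm{coalg}}(A^*,B_U)$. For $X=X_k(N)$ we may take $U=C$, and we get $D^*=\bigoplus W_j$. This proves the assertion about the linear model.

Now let $X$ be arbitrary and $U$ affine. Every coalgebra is the union of its finite dimensional subcoalgebras. Hence $B_U$ is determined by the functor $F_U$, and restriction of subschemes makes $U\mapsto B_U$ a presheaf of coalgebras on affine open sets.

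The restriction maps need not preserve the grading. They do preserve the coradical filtration $B_{U,\leq j}$, which is the filtration by degree. The iterated reduced coproduct embeds $B_{U,\leq j}/B_{U,\leq j-1}$ in the $j$-th tensor power of the space of primitive elements. That space is the tangent space $N(U)$ of $F_U$, independently of all choices. Therefore
\begin{equation}\label{gr}
B_{U,\leq j}/B_{U,\leq j-1}=\G_j(U^{(j)})
\end{equation}
compatibly with restriction. In particular all restriction maps are injective.

Let $n\geq1$, and let $U_0,\dots,U_n$ be the complements of $n+1$ distinct points of $C$. Subschemes glue, so $F_C$ is the intersection of the $F_{U_i}$ inside $F_{U_0\cap\dots\cap U_n}$. It follows that $D^*=\bigcap_iB_{U_i}$, and hence $(D/\m^{j+1})^*=\bigcap_iB_{U_i,\leq j}$. This is $H^0(\check C_j)$, where $\check C_j$ is the \v{C}ech complex of the presheaf $U\mapsto B_{U,\leq j}$ for our cover.

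For $j\leq n$ the affine sets $U_i^{(j)}$ cover $C^{(j)}$. So by \eqref{gr} the complex $\check C_j/\check C_{j-1}$ computes the cohomology of $\G_j$. We obtain an exact sequence
\[
0\longrightarrow(\m^n/\m^{n+1})^*\longrightarrow W_n\longrightarrow H^1(\check C_{n-1}).
\]
The last group vanishes if $H^1(\G_j)=0$ for all $j<n$.
\end{proof}

Suppose that $K$ has characteristic zero, and write $W^{(k)}=\bigoplus_nW_n$ to display $k$. Symmetrization embeds $W^{(k)}$ in the algebra $\Sym H^0(N)$. By the pigeonhole principle, $W^{(k)}W^{(k')}\subset W^{(k+k')}$. We call the elements of $W^{(1)}$ \emph{first order classes}. The space $W_n^{(1)}$ consists of $\Delta(x_1,\dots,x_n)$ times the skew tensors in $H^0(N(1-n))^{\otimes n}$. It is therefore spanned by the block Hankel minors
\begin{equation}\label{minors}
\det(t^{i-1}\sigma_j)_{1\leq i,j\leq n},\qquad \sigma_j\in H^0(N(1-n)),
\end{equation}
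whose entries are regarded as linear forms in $\Sym H^0(N)$.

If all $d_s>0$ and $I$ is the ideal of the scroll $\p(N)$, then $W_n^{(k)}$ is the degree $n$ part of the symbolic power $I^{(n-k)}$ for $n\geq k$. This is the duality of Emsalem and Iarrobino~\cite{EI}. The minors \eqref{minors} are the known equations of the secant varieties of the scroll~\cite{CJ}. We do not use these two facts in the proofs.

\section{Upper and lower bounds}

\begin{theorem}\label{first}
Let $X$ be any square zero extension of $\p^1$ by $N^*$, where $N=\bigoplus_{s=1}^r\sheaf(d_s)$ and the $d_s$ are arbitrary integers.
\begin{enumerate}
\item If the characteristic is different from $2$, then
\[
h_n(X)=\binom{c_n}{n},\qquad c_n=\sum_{s=1}^r\max(d_s+2-n,0).
\]
\item If the characteristic is $2$, then
\[
h_n(X)=\sum_{n_1+\dots+n_r=n}\ \prod_{s=1}^r\binom{d_s+1-n+n_s}{n_s}.
\]
\end{enumerate}
In particular $\ell(X)$ does not depend on the class of the extension. We denote it by $L(N)$.
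\end{theorem}

For example, let the characteristic be different from 2. Every ribbon with conormal bundle $\sheaf(-d)$, $d\geq0$, has length the Fibonacci number $F_{d+3}$. The formula also agrees with the values of $h_1$ and $h_2$ in \cite[Theorem 2.3]{Tz}.

It corrects the other statements made there in higher rank. The printed expression for the length of $D/\m^4$ is negative for $N=\sheaf(1)^{2}$, while the true length is 6. Also, the bounds $d_s\leq3$ do not force $\m^3=0$, since $h_3=1$ for $N=\sheaf(2)^{3}$.

\begin{proof}
Here $k=1$. A symmetric polynomial vanishing on the diagonals is divisible by $\Delta$. In characteristic 2 the quotient is symmetric. Otherwise the quotient is skew, and so it is divisible by $\Delta$ once more. Between different groups of variables the vanishing amounts to divisibility by the resultant.

Hence $\G_n$ is the direct sum, over $n_1+\dots+n_r=n$, of the direct images of line bundles under the finite maps $\prod_s\p^{n_s}\to\p^n$. For $n_s>0$, the degree on the factor $\p^{n_s}$ is
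\begin{equation}\label{degrees}
d_s+2-n-n_s\quad(\mathrm{char}\,K\neq2),\qquad d_s+1-n\quad(\mathrm{char}\,K=2).
\end{equation}
In characteristic 2 this shows that $\dim W_n$ is the stated sum. Otherwise
\[
\dim W_n=\sum_{n_1+\dots+n_r=n}\ \prod_s\binom{d_s+2-n}{n_s}=\binom{c_n}{n}.
\]

It remains to show that $h_n(X)\geq\dim W_n$. Let $N'$ be the sum of the $\sheaf(d_s)$ with $d_s\geq n-1$. By \eqref{degrees}, a summand with $n_s>0$ and $d_s<n-1$ has no sections. So $N$ and $N'$ have the same space $W_n$. The kernel of $N^*\to N'^*$ is an ideal of $\sheaf_X$. It defines a square zero extension $X'\subset X$ by $N'^*$, and $h_n(X)\geq h_n(X')$.

Consider the line bundles making up $\G_j$ for $N'$, with $j<n$. A factor $\p^{n_s}$ can have first cohomology only if $n_s=1$. In that case its degree is $d_s+1-j>0$. So $H^1(\G_j)=0$ by the K\"unneth formula, and proposition~\ref{compare} gives $h_n(X')=\dim W_n$.
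\end{proof}

We now drop all assumptions on the extension. The degeneration below extends \cite[Theorem 2.1]{Tz}.

\begin{corollary}\label{bounds}
Let $X$ be any extension, and let $\I=\I_1\supset\dots\supset\I_{l+1}=0$ be ideals with $\I\I_j\subset\I_{j+1}$. Let $\F_j=\I_j/\I_{j+1}$, a coherent sheaf on $C$, and let $\F_j^*$ be its dual. Then
\[
L(\F_1^*)\leq\ell(X)\leq L(\F_1^*\oplus\dots\oplus\F_l^*).
\]
The upper bound is attained for every choice of the sheaves $\F_j$.
\end{corollary}

This applies to the filtration by ordinary or symbolic powers of the ideal of $C$ in a variety with arbitrary singularities.

\begin{proof}
The scheme $X$ contains a square zero extension by $\F_1$ modulo torsion. This gives the lower bound.

Put $F^0=\sheaf_X$. For $w\geq1$ put $F^w=\I_j$, where $j$ is least with $3^{j-1}\geq w$, and $\I_j=0$ for $j>l$. Let $1\leq v\leq w$, and let $j$ be the index attached to $w$. Since $v+w+1\leq3^j$, we have
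\[
F^vF^w\subset\I_{j+1}\subset F^{v+w+1}.
\]
So the filtration is multiplicative, and its associated graded algebra is the trivial extension $X_0$ of $C$ by $\bigoplus\F_j$. The Rees construction gives a flat projective family over $\mathbb A^1$, with special fiber $X_0$ and all other fibers $X$.

The relative Hilbert scheme for the Hilbert polynomial of $C$ is projective with one point in each fiber, so it is finite over $\mathbb A^1$. By semicontinuity $\ell(X)\leq\ell(X_0)$. Deformations of $C$ in $X_0$ are given by maps $\bigoplus\F_j\to\sheaf_C\otimes\m_A$, and these kill the torsion. Hence $\ell(X_0)=L(\bigoplus\F_j^*)$.
\end{proof}

\section{Balanced normal bundles}

From now on $K$ has characteristic zero.

\begin{theorem}\label{balanced}
Suppose that $d_1\geq\dots\geq d_r\geq\max(d_1-1,-1)$, and put $c=h^0(N)$. Let $X$ be any neighborhood of order $k$ with normal bundle $N$. Then $h_n(X)$ is the number of sequences of integers
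\begin{equation}\label{admissible}
1\leq p_1\leq\dots\leq p_n\leq c\qquad\text{with}\qquad p_{i+k}>p_i+r\ \text{ for } 1\leq i\leq n-k.
\end{equation}
\end{theorem}

Equivalently, $\ell(X)$ is the number of vectors in $\mathbb Z_{\geq0}^c$ in which any $r+1$ or fewer consecutive entries have sum at most $k$. For instance, the $k$-th neighborhood of a line in $\p^3$ has length $(k+1)(k+2)^2(k+3)/12$. The first two neighborhoods of a plane conic have lengths 13 and 70. The same numbers hold for a curve of self-intersection 4 on any smooth surface, provided it is smooth and rational.

We need a vanishing result. Its proof uses products of Vandermonde determinants, as in the theorem of Li and Li~\cite{LL}.

\begin{lemma}\label{vanishing}
Let $n\geq2$, and let $e_1,\dots,e_n$ be integers differing by at most $1$. Then $H^1(C^n,\J_n\otimes\sheaf(e_1,\dots,e_n))=0$.
\end{lemma}

\begin{proof}
For any $n\geq0$, consider pairs $(e,b)$ with
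\[
e_1\geq\dots\geq e_n\geq e_1-1,\qquad 0\leq b_1\leq\dots\leq b_n\leq k.
\]
Let $V(e,b)$ be the space of sections of $\J_n(e)$ which vanish wherever, for some $i$, more than $b_i$ of $x_1,\dots,x_i$ are equal to $\infty$. We regard sections as polynomials of degree at most $e_i$ in $x_i$.

A \emph{special product} is a polynomial $\prod_{j=1}^k\Delta(A_j)m_j$ of the following kind. The possibly empty sets $A_1,\dots,A_k$ partition the variables, and $m_j$ is a monomial in $A_j$. For $x_i\in A_j$, the degree in $x_i$ is at most $e_i$, and is at most $e_i-1$ if $j>b_i$.

At a point where a special product is nonzero, equal coordinates lie in different sets $A_j$. Those among $x_1,\dots,x_i$ which are infinite lie in sets with $j\leq b_i$. So special products belong to $V(e,b)$.

Let $\rho$ be restriction to $x_1=\infty$, that is, the coefficient of $x_1^{e_1}$. Put
\begin{align*}
e'&=(e_2,\dots,e_n,e_1-1),& b'&=(b_2,\dots,b_n,k),\\
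e''&=(e_2,\dots,e_n),& b''&=(b_2-1,\dots,b_n-1).
\end{align*}
The kernel of $\rho$ lies in $V(e',b')$, with the variables in the order $x_2,\dots,x_n,x_1$. Special products for $(e',b')$ are special for $(e,b)$. If $b_1=0$ then $\rho=0$. Otherwise $\rho$ maps into $V(e'',b'')$.

\textbf{Claim.} \emph{Special products span $V(e,b)$. If $b_1\geq1$ and $e_n\geq0$, then $\rho$ maps onto $V(e'',b'')$.}

The case $n=0$ is trivial, and $V(e,b)=0$ if $e_n<0$. We use induction on $n$, and then on $\sum e_i$. It suffices to lift each special product for $(e'',b'')$ to one for $(e,b)$, when $b_1\geq1$ and $e_n\geq0$.

Since $b''_i<k$, the last factor of such a product has degree at most $e_i-1$ in each of its variables $x_i$. In particular $|A_k|\leq e_1$. Multiply this factor by
\[
x_1^{e_1-|A_k|}\prod_{x_i\in A_k}(x_1-x_i)
\]
and move it to the first place. Up to sign this is the required lift, and the claim follows.

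Now take $n\geq2$ and $b=(k,\dots,k)$. Then $\rho$ is onto $V(e'',b'')$ in all cases, since this space is zero if $e_n<0$. Restriction to $x_1=\infty$ gives an exact sequence
\[
0\longrightarrow\J_n(e_1-1,e_2,\dots,e_n)\longrightarrow\J_n(e)\longrightarrow\mathcal Q\longrightarrow0
\]
with $H^0(\mathcal Q)\subset V(e'',b'')$. So the sequence is exact on global sections, and $H^1(\J_n(e'))$ injects into $H^1(\J_n(e))$. Every $e$ is reached from $(M,\dots,M)$, for $M$ large, by repeating the step $e\mapsto e'$. Serre vanishing finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{balanced}]
The group $H^1(\G_j)$ is a direct summand of $H^1(\J_j\otimes N^{\boxtimes j})$. It vanishes for $j\geq2$ by the lemma, and for $j=1$ because $d_r\geq-1$. By proposition~\ref{compare}, $h_n(X)=\dim W_n=h_n(X_k(N))$. For completeness we count this dimension, following \cite{Co,Nam}.

Let $T_{ri+s}$ be the section $t^i$ of $\sheaf(d_s)$. Then $T_1,\dots,T_c$ is a basis of $H^0(N)$. Let $Z_1,\dots,Z_c$ be the dual basis. Give a monomial with indices $p_1,\dots,p_n$ the weight $\sum p_j^2$. The local ring for $X_k(N)$ is $K[Z_1,\dots,Z_c]$ modulo the coefficients of all products of $k+1$ of the polynomials $\sum_iZ_{ri+s}t^i$.

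A monomial violating \eqref{admissible} has a factor $Z_{q_0}\cdots Z_{q_k}$ with $q_0\leq\dots\leq q_k\leq q_0+r$. This factor occurs, with a positive integer coefficient, in one of the relations. All monomials of that relation have the form $\prod Z_{q_j+ra_j}$ with $\sum a_j=0$. With $\theta_j=(q_j-q_0)/r\in[0,1]$, the weight of such a monomial exceeds that of our factor by
\[
r^2\sum_j\bigl(a_j^2+(2\theta_j-1)a_j\bigr)\geq0.
\]
Equality forces the $a_j$ merely to exchange indices $q_0$ and $q_0+r$, which gives the same monomial. So every monomial violating \eqref{admissible} is a combination of monomials of larger weight. Hence those satisfying \eqref{admissible} span the ring.

Conversely, split a sequence \eqref{admissible} into $k$ subsequences according to $i$ modulo $k$. Each subsequence $q_1,\dots,q_m$ has gaps greater than $r$. The minor $\det(T_{q_j+r(i-j)})_{i,j}$ is of the form \eqref{minors}. By the rearrangement inequality, $T_{q_1}\cdots T_{q_m}$ is its only term of largest weight. The product of these $k$ minors lies in $W_n$, and its only term of largest weight is $T_{p_1}\cdots T_{p_n}$. These products are therefore linearly independent.
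\end{proof}

\section{Curves in threefolds}

Let $N=\sheaf(d_1)\oplus\sheaf(d_2)$, with $d_1,d_2$ arbitrary. Consider pairs $(\alpha,\beta)$ of sequences of integers
\[
\alpha_1\geq\dots\geq\alpha_k\geq\alpha_{k+1}=0,\qquad 0=\beta_0\leq\beta_1\leq\dots\leq\beta_k,
\]
and put
\[
P_a=\sum_{i=1}^{a}(d_1+2-2\alpha_i-\beta_i),\qquad Q_a=\sum_{i=a}^k(d_2+2-\alpha_i-2\beta_i).
\]

\begin{theorem}\label{ranktwo}
For every neighborhood $X$ of order $k$ with normal bundle $N$,
\[
h_n(X)\leq\sum_{\sum_i(\alpha_i+\beta_i)=n}\ \prod_{a=1}^k
\binom{P_a+\alpha_a-\alpha_{a+1}}{\alpha_a-\alpha_{a+1}}
\binom{Q_a+\beta_a-\beta_{a-1}}{\beta_a-\beta_{a-1}}.
\]
Equality holds for all $n$ if $X=X_k(N)$.
\end{theorem}

The inequality can be strict. For $N=\sheaf\oplus\sheaf(-2)$ the total is $k+1$, while the length for a curve of finite width, in the sense of Reid~\cite{Reid}, stays bounded as $k$ grows.

Steps 1 and 2 of the proof follow \cite{FJMMT}, where there are no bounds on degrees. The new part is Step 3, which lifts every element of a graded piece without raising the degrees. It uses a deformation of a bundle with two opposite flags, in the spirit of Laumon's spaces of quasi-flags~\cite{La}.

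\begin{proof}
By proposition~\ref{compare} we must show that the sum is $\dim W_n$. Fix $p+q=n$. Let $W$ be the summand of $W_n$ consisting of polynomials in $x_1,\dots,x_p$ and $y_1,\dots,y_q$.

\textbf{Step 1: a filtration.} Take $(\alpha,\beta)$ with $\sum\alpha_i=p$ and $\sum\beta_i=q$. Introduce new variables $u_j,v_j$, and put
\begin{align*}
A_i&=\{u_1,\dots,u_{\alpha_i}\},& E_a&=A_a\setminus A_{a+1},\\
B_i&=\{v_1,\dots,v_{\beta_i}\},& E'_a&=B_a\setminus B_{a-1}.
\end{align*}
Let $\phi=\phi_{\alpha\beta}$ substitute the concatenation of $A_1,\dots,A_k$ for the $x$'s, and that of $B_1,\dots,B_k$ for the $y$'s. A variable in $E_a$ is used $a$ times, and one in $E'_a$ is used $k+1-a$ times. The multiplicities of the $u$'s and $v$'s form partitions $\mu$ and $\nu$, conjugate to $(\alpha_1,\dots,\alpha_k)$ and $(\beta_k,\dots,\beta_1)$.

Order the pairs $(\alpha,\beta)$ lexicographically by $\mu$, and then by $\nu$. Let $W_{\alpha\beta}\subset W$ be the subspace killed by all later substitutions. The first substitution is injective, so
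\[
\dim W=\sum\dim\phi_{\alpha\beta}(W_{\alpha\beta}).
\]

Put $\Res(A_i,B_i)=\prod_{u\in A_i,\,v\in B_i}(u-v)$ and
\[
\Omega=\prod_{i=1}^k\Delta(A_i)^2\Delta(B_i)^2\Res(A_i,B_i).
\]
Let $S$ be the space of polynomials symmetric in each $E_a$ and each $E'_a$, of degree at most $P_a$ in each variable of $E_a$ and at most $Q_a$ in each variable of $E'_a$. Its dimension is the product in the theorem. It is enough to prove that
\begin{equation}\label{piece}
\phi(W_{\alpha\beta})=\Omega\cdot S.
\end{equation}

\textbf{Step 2: divisibility.} Let $f\in W_{\alpha\beta}$, and let $u,u'$ be two of the $u_j$, with multiplicities $a\geq b$. Perform the substitution $\phi$, but leave free the $b$ variables $s_1,\dots,s_b$ which would become $u'$. Call the result $G$.

Setting $s_j=u$ replaces the parts $a,b$ of $\mu$ by $a+1,1,\dots,1$. This kills $G$, either because the new partition is later or because $a=k$. Differentiating this identity in $u$ and using the symmetry of $f$, we get $(a+1)\,\partial G/\partial s_j=0$ at $s_j=u$. So $\prod_j(s_j-u)^2$ divides $G$, and $(u-u')^{2b}$ divides $\phi(f)$. The same argument applies to two of the $v_j$.

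Next let $u$ and $v$ have multiplicities $a$ and $b$, and leave free the $b$ variables $s_j$ which would become $v$. The result vanishes if any $k+1-a$ of the $s_j$ equal $u$. So each of its monomials in the differences $s_j-u$ involves at least $a+b-k$ of them. Hence $(u-v)^{\max(a+b-k,0)}$ divides $\phi(f)$.

These are exactly the factors of $\Omega$. In a variable of $E_a$, the degree of $\phi(f)$ is at most $ad_1$, and that of $\Omega$ is
\[
\sum_{i\leq a}(2\alpha_i-2+\beta_i)=ad_1-P_a.
\]
The computation for $E'_a$ is the same. This proves the inclusion $\subset$ in \eqref{piece}.

\textbf{Step 3: lifting.} Assume $S\neq0$. Let $l$ be the last index with $\alpha_l>0$, and let $l'$ be the first with $\beta_{l'}>0$. Take $l=0$ or $l'=k+1$ if there is none.

We have $P_0=0$, and $P_a\geq0$ whenever $E_a\neq\emptyset$. Between two consecutive such indices $\alpha_i$ is constant and $\beta_i$ is nondecreasing, so $P_a$ is concave there. Hence $P_a\geq0$ for all $a\leq l$. Likewise $Q_a\geq0$ for all $a\geq l'$.

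Choose polynomials $g_a(t)$ of degree $P_a$ for $1\leq a\leq l$, and $g'_a(t)$ of degree $Q_a$ for $l'\leq a\leq k$, with simple and pairwise distinct roots. Put $g_0=g'_{k+1}=1$. The polynomials
\[
H=\prod_{a\leq l}\prod_{u\in E_a}g_a(u)\cdot\prod_{a\geq l'}\prod_{v\in E'_a}g'_a(v)
\]
span $S$, because a symmetric power is spanned by the powers of vectors in any dense set. We will show that $\Omega H\in\phi(W_{\alpha\beta})$.

\emph{A family of bundles.} For $\epsilon\in K$, let $\V_\epsilon$ be the rank $k$ bundle on $C$ whose local sections are the vectors $w=(w_1,\dots,w_k)$ of rational functions satisfying the following conditions.
\begin{itemize}
\item At $\infty$, the function $w_i$ has a pole of order at most $\alpha_i+\beta_i-1$.
\item At a root $\tau$ of $g_a$ with $a<l$, the function $w_a-\epsilon w_{a+1}/(t-\tau)$ and the $w_i$ with $i\neq a$ are regular.
\item At a root $\tau$ of $g'_a$ with $a>l'$, the function $w_a-\epsilon w_{a-1}/(t-\tau)$ and the $w_i$ with $i\neq a$ are regular.
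\item At all other points every $w_i$ is regular.
\end{itemize}
These bundles form a family over the $\epsilon$-line. The bundle $\V_0=\bigoplus\sheaf(\alpha_i+\beta_i-1)$ has $H^1=0$ and $h^0=n$. So for $\epsilon$ near 0 there is a basis $w^1,\dots,w^n$ of $H^0(\V_\epsilon)$, regular in $\epsilon$, which specializes to the monomial basis of $H^0(\V_0)$.

Fix such an $\epsilon\neq0$. Let $\V^i\subset\V_\epsilon$ be the subbundle defined by $w_1=\dots=w_{i-1}=0$. Let $i\leq l$. On $\V^i$, the coordinate $w_i$ vanishes at the roots of $g_{i-1}$. If $i<l$, it may have arbitrary simple poles at the roots of $g_i$. The roots of the $g'_a$ have no effect on it. Since
\[
\alpha_i+\beta_i-1+P_i-P_{i-1}=d_1+1-\alpha_i,
\]
the rule $w\mapsto w_ig_i/g_{i-1}$ defines a map $\V^i\to\sheaf(d_1+1-\alpha_i)$. For $i<l$ it is surjective, with kernel $\V^{i+1}$.

Thus $\V_\epsilon/\V^i$ is an iterated extension of the bundles $\sheaf(d_1+1-\alpha_j)$ with $j<i$. As $\alpha_j\geq\alpha_i$, we get $\Ext^1(\V_\epsilon/\V^i,\sheaf(d_1+1-\alpha_i))=0$. So our map extends to $\V_\epsilon$. The extension has the form
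\begin{equation}\label{xi}
\xi_i\colon\V_\epsilon\to\sheaf(d_1+1-\alpha_i),\qquad
\xi_i(w)=\frac{g_i}{g_{i-1}}\,w_i+\sum_{j<i}c_{ij}w_j,
\end{equation}
with rational functions $c_{ij}$. Reversing the order of the coordinates, we obtain in the same way, for $i\geq l'$,
\begin{equation}\label{eta}
\eta_i\colon\V_\epsilon\to\sheaf(d_2+1-\beta_i),\qquad
\eta_i(w)=\frac{g'_i}{g'_{i+1}}\,w_i+\sum_{j>i}c'_{ij}w_j.
\end{equation}

\emph{The lift.} Partition the $x$'s into blocks $\mathbf x_i$ of sizes $\alpha_i$, and the $y$'s into blocks $\mathbf y_i$ of sizes $\beta_i$. Let $M$ be the $n\times n$ matrix with a row $(\xi_i(w^m)(x))_m$ for each $x\in\mathbf x_i$, and a row $(\eta_i(w^m)(y))_m$ for each $y\in\mathbf y_i$. The polynomial
\begin{equation}\label{term}
\det M\cdot\prod_i\Delta(\mathbf x_i)\Delta(\mathbf y_i)
\end{equation}
is symmetric in each block. It has degree at most $d_1$ in each $x$ and at most $d_2$ in each $y$. If $k+1$ variables take the same value, the corresponding rows factor through one fiber of $\V_\epsilon$, which has dimension $k$. So $\det M$ vanishes there. Therefore the sum $f$ of \eqref{term} over all ordered partitions into blocks of these sizes belongs to $W$.

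A term \eqref{term} survives a substitution only if the substitution is injective on every block. If the substitution has multiplicities $\tilde\mu,\tilde\nu$, this forces $\tilde\mu\leq\mu$ and $\tilde\nu\leq\nu$ in the dominance order. Hence $f\in W_{\alpha\beta}$. For $\phi$ itself, it forces $\mathbf x_i$ to map onto $A_i$ and $\mathbf y_i$ onto $B_i$. All these surviving terms are equal.

After this substitution, a variable $u\in E_a$ occurs in the rows given by $\xi_1,\dots,\xi_a$. By \eqref{xi} these rows are a triangular transform, of determinant $g_a(u)$, of the rows given by the coordinates $w_1,\dots,w_a$ at $u$. By \eqref{eta} the analogous statement holds for $v\in E'_a$. So $\phi(f)$ is a nonzero constant multiple of
\begin{equation}\label{image}
H\cdot\det M_\epsilon\cdot\prod_i\Delta(A_i)\Delta(B_i),
\end{equation}
where $M_\epsilon$ has a row $(w_i^m(z))_m$ for each $i$ and each $z\in A_i\cup B_i$.

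The expression \eqref{image} is a regular function of $\epsilon$ near 0, with values in a fixed finite dimensional space of rational functions. For $\epsilon\neq0$ it lies in the linear subspace $\phi(W_{\alpha\beta})$. Hence it lies there for $\epsilon=0$ too. But $M_0$ is block diagonal, with determinant $\pm\prod_i\Delta(A_i\cup B_i)$. So the value of \eqref{image} at $\epsilon=0$ is $\pm\Omega H$. This proves \eqref{piece} and the theorem.
\end{proof}

\begin{corollary}\label{products}
If $N$ has rank two, then $W^{(k)}$ is spanned by products of $k$ first order classes.
\end{corollary}

\begin{proof}
The proof shows that the images of the elements $f$ of Step 3 span each graded piece. So these elements span $W$. Write $\V_\epsilon$ as a sum of $k$ line bundles and use their monomial bases. This changes $f$ only by a constant.

Expand $\det M$ along the resulting $k$ groups of columns. Each term of \eqref{term} is then divisible by $\prod_{j=1}^k\Delta(\mathbf z_j)$, for some partition of the variables into sets $\mathbf z_j$, and it still satisfies the bounds on degrees. Expanding the cofactor into monomials and symmetrizing gives the assertion.
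\end{proof}

In the language of section 1, the symbolic Rees algebra of every smooth rational normal surface scroll is generated by the minors \eqref{minors}.

\section{An Example}

The conclusion of corollary~\ref{products} also holds for balanced bundles of any rank, by the proof of theorem~\ref{balanced}. It is natural to expect it for all bundles. We show that it is false in rank three.

Let $N=\sheaf(2)\oplus\sheaf(4)\oplus\sheaf(11)$ and $k=2$. Take one variable $w$ in the first group, two variables $x_1,x_2$ in the second, and six variables $y_1,\dots,y_6$ in the third. Put
\[
f=(w-x_1)(w-x_2)\,\Delta(y_1,\dots,y_6)^2\sum_{\substack{J\subset\{1,\dots,6\}\\ |J|=3}}\ \prod_{j\in J}(x_1-y_j)\prod_{j\notin J}(x_2-y_j).
\]
This polynomial is symmetric in each group, and its degrees in the variables of the three groups are $2$, $4$ and $11$. Any three of the variables include two $y$'s, or include $w$ and some $x_i$, or are $x_1,x_2,y_j$. In each case $f$ vanishes when the three are equal. So $f\in W_9^{(2)}$. At $x_1=x_2=x$ the sum becomes $20\prod_j(x-y_j)$, so $f$ does not vanish on $x_1=x_2$.

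On the other hand, the component in these variables of a product of two first order classes is a sum of polynomials divisible by $\Delta(A)\Delta(B)$. Here $A,B$ is a partition of the nine variables, and each summand satisfies the bounds on degrees. Say $w\in A$. The bound on the degree in $w$ gives $|A|\leq3$, so $|B|\geq6$. Every variable of $B$ then occurs with degree at least 5, and so $x_1,x_2\in A$. Hence every such product vanishes on $x_1=x_2$, and $f$ is not in their span.

In particular, the symbolic Rees algebra of the threefold scroll $S(2,4,11)$ is not generated by the minors \eqref{minors}. A formula for $\ell(X_k(N))$ valid in all ranks and orders would have to count classes such as $f$. We leave that problem open.

\end{document}
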